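\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\cG{\mathcal G}
\def\cF{\mathcal F}
\def\eps{\varepsilon}
\def\rk{\operatorname{rk}}
\def\trrk{\rk_{\operatorname{tr}}}
\def\erk{\rk^{\eps}_{\operatorname{tr}}}
\def\shrk{\rk_{\operatorname{S/B}}}
\def\fool{\operatorname{fool}}
\def\per{\operatorname{per}}

\begin{document}

\title{The rank of long products of tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schein/Barvinok rank of a max-plus matrix is not bounded by any function of its tropical rank. This discrepancy is known to fade along the powers of a single matrix. We prove that it vanishes in arbitrary products, after a number of steps that depends neither on the entries nor on the dimensions: every product of $640\,r^{14}$ matrices of tropical rank at most $r$ has Schein/Barvinok rank at most $r$. The result is stable under perturbation, and its proof gives a polynomial algorithm. We also show that two factors already suffice to bound the Schein/Barvinok rank by a function of $r$. As a consequence, every sequence of $n\times n$ tropical matrices, deterministic or stationary, has a stable rank on which the tropical, symmetrized, Gondran-Minoux, Kapranov and Schein/Barvinok ranks agree. Its products reduce to products of non-singular matrices of that size.
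\end{abstract}

\maketitle

{\small \tableofcontents}

\section{{\bf Introduction}}

A tropical matrix has its entries in the semiring $(\R\cup\{-\infty\},\max,+)$. A product of such matrices records the heaviest walks across a layered graph. For this reason products are the basic objects in max-plus models of discrete event systems and in the theory of weighted automata, see \cite{BCOQ,Butkovic}.

Over a field, the size of a largest non-singular submatrix is also the least inner dimension of a factorization. For tropical matrices the first number is the \emph{tropical rank} and the second is the \emph{Schein/Barvinok rank}. The symmetrized, Gondran-Minoux and Kapranov ranks lie between them \cite{AGG,DSS}. The two extremes can be arbitrarily far apart. Matrices of tropical rank $2$ have unbounded Schein/Barvinok rank \cite{DSS}, and matrices of tropical rank $3$ have unbounded Kapranov rank \cite{KR06}.

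Guillon, Izhakian, Mairesse and Merlet \cite{GIMM} found that these disagreements are transient for the powers of one matrix. All the ranks have the same minimum, the \emph{ultimate rank}, on the projective closure of the set of powers. Izhakian and Merlet \cite{IM} then proved that a large enough power of an $n\times n$ matrix $A$ has Schein/Barvinok rank at most the tropical rank of $A$. This was the key to their proof that tropical matrices satisfy semigroup identities. Both results come from max-plus spectral theory, that is, from the eventual periodicity of matrix powers.

Time-varying and random systems involve products of different matrices, for which there is no such theory. The results we know of assume a critical graph common to all the factors \cite{KSB,KS}, concern rank one \cite{Mai}, or use compactness in the projective space \cite{Mer}. Nor can a formula be expected, since the ultimate rank of a finitely generated semigroup is not computable \cite{DGM}.

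In this paper we show that the agreement of the ranks does not require periodicity. For arbitrary tropical matrices $A_1,\dots,A_t$ of compatible sizes, we prove (Theorem~\ref{th:main}):
\[
\trrk(A_1),\dots,\trrk(A_t)\le r \ \text{ and } \ t\ge 640\,r^{14}
\quad\Longrightarrow\quad \shrk(A_1\cdots A_t)\le r\:.
\]
The factorization has a combinatorial meaning. At some intermediate time there are at most $r$ indices through which all the entries of the product are realized. The bound on $t$ does not involve the sizes of the matrices, which is new even for powers. It has to grow at least linearly with $r$ (Example~\ref{ex:linear}). The theorem has a version with a tolerance (Theorem~\ref{th:robust}) and an algorithmic version (Corollary~\ref{co:algo}).

We then look at the shortest products. We prove that the Schein/Barvinok rank of $AB$ is bounded by a function of the tropical ranks of $A$ and $B$ (Theorem~\ref{th:two}). Hence the unbounded separations recalled above do not survive a single multiplication of two matrices of small tropical rank.

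Finally, we apply the main theorem to infinite sequences. Every sequence of $n\times n$ matrices has a \emph{stable rank}, common to all the ranks between the two extremes (Theorem~\ref{th:seq}). Products of constant tropical rank $r$ factor through products of non-singular $r\times r$ matrices (Theorem~\ref{th:csr}). For stationary ergodic sequences we obtain an extension of the memory loss property to arbitrary rank, with no assumption of independence, irreducibility or integrability (Theorem~\ref{th:random}).

\section{{\bf Preliminaries}}

Set $\T=\R\cup\{-\infty\}$. The product of two matrices over $\T$ is given by $(AB)_{ij}=\max_k(A_{ik}+B_{kj})$. Index sets are finite, and $A[I,J]$ is the submatrix with rows in $I$ and columns in $J$. Inequalities between matrices are entrywise. For $c\in\R$, the matrix $A+c$ is obtained by adding $c$ to every entry. The \emph{graph} $\cG(B)$ of a square matrix $B$ has an arc $(k,l)$ of weight $B_{kl}$ for each finite entry.

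\begin{definition}
Consider matrices $A_s\in\T^{V_{s-1}\times V_s}$, for $1\le s\le t$. A \emph{node at time $s$} is a pair $(s,i)$ with $i\in V_s$. A \emph{walk} from time $s$ to time $s'$ is a sequence $\alpha=(\alpha_s,\dots,\alpha_{s'})$ with $\alpha_u\in V_u$. Its \emph{step $u$} goes from time $u-1$ to time $u$, and its \emph{weight} is $\sum_{s<u\le s'}(A_u)_{\alpha_{u-1}\alpha_u}$. The walk is \emph{optimal} if its weight is finite and is maximal among the walks with the same end nodes.
\end{definition}

The entries of $A_{s+1}\cdots A_{s'}$ are the maximal weights of walks from time $s$ to time $s'$. Any portion of an optimal walk is optimal.

\begin{definition}
Let $P=A_1\cdots A_t$. For $0<\tau<t$ and $S\subset V_\tau$, set
\[
P^{\tau,S}=(A_1\cdots A_\tau)[V_0,S]\ (A_{\tau+1}\cdots A_t)[S,V_t]\:.
\]
The set $S$ is a \emph{bottleneck} of the product, at time $\tau$, if $P^{\tau,S}=P$.
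\end{definition}

The matrix $P^{\tau,S}$ accounts for the walks that are in $S$ at time $\tau$. In particular $P^{\tau,S}\le P$.

\section{{\bf Ranks and fooling sets}}

The \emph{weight} of a permutation $\pi$ in a square matrix $B$ is $\sum_i B_{i\pi(i)}$, and $\per(B)$ is the maximal weight of a permutation. The matrix is \emph{non-singular} if this maximum is finite and is attained only once.

\begin{definition}
Let $A$ be a tropical matrix.
\begin{description}
\item[Tropical rank] $\trrk(A)$ is the largest size of a non-singular submatrix of $A$.
\item[Schein/Barvinok rank] $\shrk(A)$ is the least $k$ such that $A=BC$, where $B$ has $k$ columns.
\item[Intermediate rank] This is any function $\rk_\star$ satisfying $\trrk\le\rk_\star\le\shrk$.
\end{description}
All these ranks are $0$ if $A$ has no finite entry.
\end{definition}

The symmetrized rank, the two Gondran-Minoux ranks and the Kapranov rank are intermediate ranks, by \cite[Theorem 8.6]{AGG} and \cite[Theorem 1.4]{DSS}. A product with a bottleneck $S$ has Schein/Barvinok rank at most $|S|$. We shall also use the inequality \cite[Theorem 9.4]{AGG}
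\begin{equation}\label{eq:mono}
\trrk(AB)\le\min\bigl(\trrk(A),\trrk(B)\bigr)\:.
\end{equation}

We need two more quantities, each depending on a tolerance.

\begin{definition}
For $\eps\ge0$, let $\erk(A)$ be the largest size of a square submatrix of $A$ in which some permutation has a finite weight that exceeds the weight of every other permutation by more than $\eps$.
\end{definition}

For $\eps=0$ this is the tropical rank.

\begin{definition}
Let $\delta\ge0$. Two positions $(i,j)$ and $(i',j')$ of finite entries of $A$ are \emph{$\delta$-linked} if
\[
A_{ij'}+A_{i'j}\ \ge\ A_{ij}+A_{i'j'}-\delta\:.
\]
A \emph{$\delta$-fooling set} is a set of positions of finite entries, no two of which are $\delta$-linked. Its maximal size is denoted by $\fool^\delta(A)$. When $\delta=0$, we omit it from the notation.
\end{definition}

Fooling sets come from communication complexity \cite{KN}. Graphs of $2\times2$ minors were used to bound tropical factorization ranks in \cite{CC}. Two positions in the same row or in the same column are always linked. We have
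\begin{equation}\label{eq:fool}
\trrk(A)\le\fool(A)\le\shrk(A)\:.
\end{equation}
Indeed, the optimal permutation of a non-singular submatrix is a fooling set. Moreover, if $A=BC$, two finite entries attained at the same inner index are linked.

\section{{\bf The rank of a long product}}\label{se:long}

\subsection{Statements}

Throughout, we set
\[
\Lambda(r)=640\,r^{14}\:.
\]

\begin{theorem}\label{th:main}
Let $r\ge1$, and let $A_1,\dots,A_t$ be tropical matrices of compatible sizes. Assume that at least $\Lambda(r)$ of them have tropical rank at most $r$. Then the product $A_1\cdots A_t$ has a bottleneck of size at most $r$. In particular,
\[
\shrk(A_1\cdots A_t)\le r\:.
\]
\end{theorem}

Theorem~\ref{th:main} is the case $\eps=0$ of the next statement.

\begin{theorem}\label{th:robust}
Let $r\ge1$, $\eps\ge0$ and $P=A_1\cdots A_t$. Assume that $\erk(A_s)\le r$ for at least $\Lambda(r)$ values of $s$. Then there are a time $0<\tau<t$ and a set $S\subset V_\tau$, with $|S|\le r$, such that
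\[
P-60\,r^6\eps\ \le\ P^{\tau,S}\ \le\ P\:.
\]
\end{theorem}

The closest earlier result is the theorem of Izhakian and Merlet \cite{IM}. It gives the inequality of Theorem~\ref{th:main} when all the factors are equal, with an exponent that depends on their size. In the language of semigroups, their theorem says that the ideal of $n\times n$ matrices of tropical rank at most $r$ is nil modulo the ideal of matrices of Schein/Barvinok rank at most $r$. Theorem~\ref{th:main} says that it is nilpotent, with an index independent of $n$.

The proof occupies \S\ref{sse:circuits} and \S\ref{sse:proof}. We first give a corollary and an example.

\begin{corollary}
For each $r\ge1$, there is a nontrivial semigroup identity satisfied, for every $n$, by the $n\times n$ matrices of tropical rank at most $r$.
\end{corollary}

\begin{proof}
By \cite{IM}, the semigroup $\T^{r\times r}$ satisfies a nontrivial identity $u(x,y)=v(x,y)$. Let $X,Y\in\T^{n\times n}$ have tropical rank at most $r$, and set $Z=X^{\Lambda(r)}$. By Theorem~\ref{th:main}, we have $Z=BC$ with $B\in\T^{n\times r}$ and $C\in\T^{r\times n}$. Then
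\[
Z\,u(XZ,YZ)=B\,u(CXB,CYB)\,C=B\,v(CXB,CYB)\,C=Z\,v(XZ,YZ)\:.
\]
The two outer expressions are different words in $X$ and $Y$, because $XZ$ and $YZ$ are distinct words of equal length.
\end{proof}

\begin{example}\label{ex:linear}
The matrix
\[
E=\left[\begin{array}{rrr}-1&0&0\\0&-1&0\\0&0&-1\end{array}\right]
\]
is singular, and $\{(1,2),(2,3),(3,1)\}$ is a fooling set of $E$. For $1\le s\le m$, let $A_s$ be block diagonal with $m$ blocks of size $3$. Its block number $s$ is $E$, and the other blocks are tropical identity matrices. Each $A_s$ is singular, so it has tropical rank at most $r=3m-1$. All the diagonal blocks of $A_1\cdots A_m$ are equal to $E$. This product therefore has a fooling set of size $3m$, and its Schein/Barvinok rank is $r+1$. Hence $(r+1)/3$ factors do not suffice in Theorem~\ref{th:main}.
\end{example}

\subsection{Circuits and fooling sets}\label{sse:circuits}

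The first half of the proof shows that a long product has no fooling set of size $r+1$. It rests on the following lemma, which takes the place of spectral theory. The lemma turns long circuits, which vary from one factor to the next, into a circuit of length two in the product.

\begin{lemma}\label{le:circuits}
Let $r\ge1$ and $\ell=5r^6$. Let $B_1,\dots,B_\ell$ be square matrices indexed by $\{0,\dots,r\}$, whose diagonal entries are all equal to $0$. Assume that each $\cG(B_s)$ contains a simple circuit $C_s$ of length at least $2$ and of nonnegative weight. Then $D=B_1\cdots B_\ell$ satisfies $D_{ab}+D_{ba}\ge0$ for some $a\ne b$.
\end{lemma}

\begin{proof}
Assume the contrary. Each circuit visits at least two of the $r+1$ nodes. So one node, say $0$, lies on at least $2\ell/(r+1)\ge5r^5$ of the circuits.

We begin with a diagonal scaling. Put $\psi_0=0$ and, for $k\ne0$, choose a real number $\psi_k$ with $D_{0k}<\psi_k<-D_{k0}$. Add $\psi_k-\psi_l$ to the entry $(k,l)$ of every $B_s$. This changes neither the diagonals nor the weights of circuits, and we now have
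\[
D_{0k}<0\quad\text{and}\quad D_{k0}<0\qquad\text{for all }k\ne0\:.
\]

\medskip

\emph{Step 1: two monotone families.} For $0\le s\le\ell$, put $x_0(s)=y_0(s)=0$ and
\[
x_k(s)=-(B_1\cdots B_s)_{0k},\qquad y_k(s)=-(B_{s+1}\cdots B_\ell)_{k0}\qquad(k\ne0)\:,
\]
an empty product being the tropical identity. Since the diagonals are zero, inserting a factor in a product cannot decrease its entries. So, for $k\neq0$, the functions $x_k$ and $y_k$ take values in $(0,+\infty]$. Moreover $x_k$ is nonincreasing and $y_k$ is nondecreasing. If $(k,l)$ is an arc of $C_s$ of weight $w$, then
\begin{equation}\label{eq:arc}
x_l(s)\le x_k(s-1)-w\ \text{ if }l\ne0,\qquad
y_k(s-1)\le y_l(s)-w\ \text{ if }k\ne0\:.
\end{equation}

When $C_s$ contains $0$, set
\[
X_s=\max_{k\in C_s}x_k(s-1),\qquad Y_s=\max_{k\in C_s}y_k(s)\:.
\]
Every arc $(k,l)$ of $C_s$ has weight $w\le Y_s$. This follows from \eqref{eq:arc} if $k\ne0$, and from $w\le D_{0l}<0$ if $k=0$. In the same way $w\le X_s$. The circuit has at most $r+1$ arcs and nonnegative weight, so each of its arcs also satisfies
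\begin{equation}\label{eq:low}
w\ge-r\min(X_s,Y_s)\:.
\end{equation}

The maxima defining $X_s$ and $Y_s$ are attained at nonzero nodes. By the pigeonhole principle, there are nodes $p,q\ne0$ and $m=5r^3$ times $s_1<\dots<s_m$ at which
\[
0,p,q\in C_s,\qquad X_s=x_p(s-1),\qquad Y_s=y_q(s)\:.
\]
Along these times, $X_s$ is nonincreasing and $Y_s$ is nondecreasing. Put $\sigma=s_{r+1}$ and $\sigma'=s_{m-r}$.

\medskip

\emph{Step 2: the two families are comparable.} We claim that $X_\sigma$ and $Y_{\sigma'}$ are finite, and that
\begin{equation}\label{eq:compare}
X_\sigma\le r^2\,Y_\sigma,\qquad Y_{\sigma'}\le r^2X_{\sigma'}\:.
\end{equation}
Let $R_j$ be the set of nodes that can be reached from $0$ by using, in this order, at most one arc from each of $C_{s_1},\dots,C_{s_j}$. If $p\notin R_{j-1}$, then $C_{s_j}$ has an arc leaving $R_{j-1}$, because it contains both $0$ and $p$. In that case $R_j$ is strictly larger than $R_{j-1}$. Hence $p\in R_r$.

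Completing with loops, we obtain a walk from $0$ at time $0$ to $p$ at time $\sigma-1$ which uses at most $r$ arcs of the circuits. Each of these arcs has finite weight, at least $-rY_\sigma$ by \eqref{eq:low}. So $X_\sigma=x_p(\sigma-1)$ is finite and at most $r^2Y_\sigma$. The same argument, run backwards from $0$ through the last $r$ circuits $C_{s_m},\dots,C_{s_{m-r+1}}$, proves the claim about $Y_{\sigma'}=y_q(\sigma')$.

\medskip

\emph{Step 3: each circuit forces a variation.} Let $s$ be one of the $m-2r$ times $s_{r+1},\dots,s_{m-r}$. Then $X_s\le X_\sigma$ and $Y_s\le Y_{\sigma'}$ are finite. Set
\[
\xi_s=\sum_{k\in C_s}\bigl(x_k(s-1)-x_k(s)\bigr),\qquad
\eta_s=\sum_{k\in C_s}\bigl(y_k(s)-y_k(s-1)\bigr)\:.
\]
All the terms in these sums are nonnegative. Take a node $k\ne0$ of $C_s$. Summing the first inequality of \eqref{eq:arc} along the part of $C_s$ from $0$ to $k$ shows that this part has weight at most $\xi_s-x_k(s-1)$. Summing the second inequality along the part from $k$ to $0$ shows that this part has weight at most $\eta_s-y_k(s)$. The total weight is nonnegative, so $\xi_s+\eta_s\ge x_k(s-1)+y_k(s)$. Taking $k=p$ and $k=q$, we get
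\[
\xi_s+\eta_s\ \ge\ \max(X_s,Y_s)\ \ge\ \theta,\qquad\text{where }\ \theta=\max(X_{\sigma'},Y_\sigma)\in(0,+\infty)\:.
\]

Now sum over the $m-2r$ times. For a fixed $k\ne0$, the function $x_k$ is positive and nonincreasing. It is at most $X_\sigma$ just before the first of these times at which $k\in C_s$. So $k$ contributes at most $X_\sigma$ to $\sum_s\xi_s$. Likewise, it contributes at most $Y_{\sigma'}$ to $\sum_s\eta_s$. With \eqref{eq:compare}, this gives
\[
(m-2r)\,\theta\ \le\ r\,(X_\sigma+Y_{\sigma'})\ \le\ 2r^3\theta\:.
\]
This is impossible, since $m-2r\ge3r^3$.
\end{proof}

\begin{proposition}\label{pr:fool}
Let $r\ge1$, $\eps\ge0$ and $\delta=10\,r^6\eps$. If at least $5r^6$ factors of $P=A_1\cdots A_t$ satisfy $\erk(A_s)\le r$, then $\fool^\delta(P)\le r$.
\end{proposition}

\begin{proof}
Suppose that the positions $(i_a,j_a)$, for $0\le a\le r$, form a $\delta$-fooling set of $P$. Choose an optimal walk $\alpha^a$ from $(0,i_a)$ to $(t,j_a)$, and let $w_a(s)$ be its weight up to time $s$. Define matrices $B_s$ indexed by $\{0,\dots,r\}$ by
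\begin{equation}\label{eq:B}
(B_s)_{ab}=w_a(s-1)+(A_s)_{\alpha^a_{s-1}\alpha^b_s}-w_b(s)\:.
\end{equation}
Their diagonals are zero. In the product $D=B_1\cdots B_t$ the corrections telescope, so that $D_{ab}\le P_{i_aj_b}-P_{i_bj_b}$. Therefore
\begin{equation}\label{eq:D}
D_{ab}+D_{ba}<-\delta\qquad\text{for all }a\ne b\:.
\end{equation}

Assume that $\erk(A_s)\le r$. Then some permutation other than the identity has weight at least $-\eps$ in $B_s$. Indeed, if two of the walks meet at time $s-1$ or at time $s$, the corresponding transposition has weight $0$. Otherwise $B_s$ is a submatrix of $A_s$ of size $r+1$, up to the order of the rows and columns and to constants added to them, and the claim follows from the definition of $\erk$. One of the nontrivial cycles of this permutation has weight at least $-\eps$.

Keep exactly $\ell=5r^6$ such matrices $B_s$, in their order, and add $\eps$ to their off-diagonal entries. The resulting matrices satisfy the hypothesis of Lemma~\ref{le:circuits}. Their product is at most $D+\ell\eps$, because the omitted factors have zero diagonal. So $D_{ab}+D_{ba}\ge-2\ell\eps=-\delta$ for some $a\ne b$, which contradicts \eqref{eq:D}.
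\end{proof}

\subsection{Proof of Theorem \ref{th:robust}}\label{sse:proof}

Put $\delta=10\,r^6\eps$ and $W=128\,r^8$, so that $\Lambda(r)=5r^6W$. Group the factors into $W$ consecutive blocks, each containing at least $5r^6$ factors with $\erk(A_s)\le r$. Let $M_1,\dots,M_W$ be the products of the blocks. By Proposition~\ref{pr:fool},
\[
\fool^\delta(M_w)\le r\qquad\text{for all }w\:.
\]
From now on, times, steps and walks refer to the product $P=M_1\cdots M_W$. We look for a time $\tau$ and a set $S$ with $|S|\le r$ and $P^{\tau,S}\ge P-6\delta$.

Two walks $\alpha,\beta$ of finite weight are \emph{linked at step $w$} if the positions $(\alpha_{w-1},\alpha_w)$ and $(\beta_{w-1},\beta_w)$ are $\delta$-linked in $M_w$. Thus:
\begin{equation}\label{eq:linked}
\text{among any $r+1$ such walks containing step $w$, two are linked at step $w$.}
\end{equation}
The next lemma is the usual argument of exchanging portions of two paths.

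\begin{lemma}\label{le:swap}
Let $\alpha$ and $\beta$ be optimal walks which are linked at two steps $w<w'$. Replacing $\alpha_s$ by $\beta_s$ for $w\le s<w'$ preserves the end nodes of $\alpha$ and decreases its weight by at most $2\delta$.
\end{lemma}

\begin{proof}
Make the symmetric replacement in $\beta$ as well. The sum of the two weights changes only through steps $w$ and $w'$, and it loses at most $\delta$ at each of them. The weight of $\beta$ cannot increase, since $\beta$ is optimal.
\end{proof}

We first remove the dependence on the dimensions.

\begin{lemma}\label{le:hubs}
Consider a window of $2r$ consecutive steps. There is a set $H$ of at most $(2r-1)^2$ nodes inside the window with the following property. Every optimal walk across the window can be replaced by a walk with the same end nodes which meets $H$, at a loss of weight at most $2\delta$.
\end{lemma}

\begin{proof}
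Let $\cF$ be a ma\-xi\-mal family of optimal walks across the window such that no two of them are linked at two different steps. We claim that $|\cF|\le2r-1$.

Otherwise, pick $2r$ members of $\cF$. At each step, at least $r$ pairs of them are linked: if there were fewer, deleting one walk from each linked pair would contradict \eqref{eq:linked}. This gives at least $2r^2$ links in total. There are only $r(2r-1)$ pairs, so some pair is linked twice, a contradiction.

Let $H$ consist of the nodes of the members of $\cF$ at the $2r-1$ interior times of the window. By maximality, an optimal walk outside $\cF$ is linked at two steps with a member of $\cF$. We conclude by Lemma~\ref{le:swap}.
\end{proof}

Apply Lemma~\ref{le:hubs} to the first $2r$ steps and to the last $2r$ steps, and call the resulting sets $H^-$ and $H^+$. For each pair $(u,v)\in H^-\times H^+$ joined by a walk of finite weight, fix an optimal walk $\alpha^{uv}$ from $u$ to $v$. There are $N\le(2r-1)^4$ such walks. All of them contain the \emph{middle steps} $w$, those with $2r<w\le W-2r$.

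Each pair of these walks has at most one middle step at which it is linked for the first time among the middle steps. Since
\[
W-4r>\tfrac12(2r-1)^8>\tbinom N2\:,
\]
there is a middle step $w$ such that every pair linked at step $w$ is also linked at an earlier middle step. Let $\cF$ be a maximal subfamily of the walks $\alpha^{uv}$ such that no two are linked at step $w$. By \eqref{eq:linked}, we have $|\cF|\le r$. Set
\[
\tau=w-1,\qquad S=\{\beta_\tau\mid\beta\in\cF\}\:.
\]
A walk $\alpha^{uv}$ outside $\cF$ is linked with some $\beta\in\cF$ at step $w$, hence also at an earlier middle step. By Lemma~\ref{le:swap}, any two nodes $u,v$ as above are therefore joined by a walk which is in $S$ at time $\tau$ and whose weight is within $2\delta$ of the maximum.

Now let $P_{ij}$ be finite, and take an optimal walk from $(0,i)$ to $(W,j)$. Modify it in the first window and in the last window so that it passes through some $u\in H^-$ and some $v\in H^+$. This costs at most $4\delta$. Then replace its portion between $u$ and $v$ by the walk just found, which costs at most $2\delta$. We obtain $(P^{\tau,S})_{ij}\ge P_{ij}-6\delta$, and $6\delta=60\,r^6\eps$. This completes the proof. \qed

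\subsection{An algorithm}

The tropical rank and the Schein/Barvinok rank are both NP-hard to compute \cite{KR05,Shi}. The alternative given by Theorem~\ref{th:main} can nevertheless be certified efficiently.

\begin{corollary}\label{co:algo}
There is a polynomial-time algorithm which, given $r\ge1$ and matrices $A_1,\dots,A_t$ over $\mathbb Q\cup\{-\infty\}$ with $t\ge\Lambda(r)$, returns one of the following:
\begin{enumerate}
\item a non-singular submatrix of size $r+1$ of one of the factors;
\item a bottleneck of the product, of size at most $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Follow \S\ref{sse:proof} with $\eps=0$ and with blocks of at least $5r^6$ factors. In Lemma~\ref{le:hubs} it is enough to consider one optimal walk for each pair of end nodes. So all the maximal families can be built greedily from polynomially many walks. If they have the announced sizes, we obtain a bottleneck.

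Otherwise, the arguments above exhibit $r+1$ walks violating \eqref{eq:linked}, that is, a fooling set of size $r+1$ in some block $M_w$. Form the matrices \eqref{eq:B} for the factors of this block. By the proof of Proposition~\ref{pr:fool}, one of them has the identity as its unique optimal permutation. It corresponds to a non-singular submatrix of a factor, and non-singularity can be tested in polynomial time \cite{BH}.
\end{proof}

\section{{\bf The rank of a product of two matrices}}

\subsection{Statements}

\begin{theorem}\label{th:two}
There is a function $f$ with the following property. If $A$ and $B$ have compatible sizes and tropical rank at most $r$, then the product $AB$ has a bottleneck of size at most $f(r)$. In particular, $\shrk(AB)\le f(r)$.
\end{theorem}

For nonnegative matrices with the usual operations, the analogous statement follows from Carath\'eodory's theorem applied to the terms of the product, with $f(r)=r^2$. This argument has no tropical counterpart, since $f$ must be at least exponential.

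\begin{example}
We use Erd\H{o}s's random colouring argument. Let $r\ge2$ and $N\le2^{(r-1)/4}$, and consider $N\times N$ matrices $A,B$ with zero diagonals. Independently for each $k\ne l$, choose at random one of the two entries $A_{kl}$ and $B_{lk}$, set it to $0$, and set the other to $-\infty$. The entry $(AB)_{kk}$ is attained only at the inner index $k$. So the only bottleneck is the full set, of size $N$.

A non-singular matrix with entries in $\{0,-\infty\}$ is triangular up to the order of its rows and columns. The probability that $A$ has such a submatrix of size $r+1$ is at most $N^{2(r+1)}2^{-r(r+1)/2}<1/2$, and the same holds for $B$. So, for some outcome, both matrices have tropical rank at most $r$.
\end{example}

Theorem~\ref{th:two} relies on a converse to the first inequality of \eqref{eq:fool}. Let $\mathcal R(m)$ be the least $N$ such that every colouring of the $4$-subsets of an $N$-set with $81$ colours has a monochromatic $m$-subset. This number is finite by Ramsey's theorem.

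\begin{proposition}\label{pr:ramsey}
If $\trrk(A)\le r$, then $\fool(A)<\mathcal R(2r+6)$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:ramsey}}

Suppose that $A$ has a fooling set of size $\mathcal R(2r+6)$. Passing to a submatrix and reordering, we may assume that $A$ is square and that the fooling set is its diagonal.

Replace the entries $-\infty$ by one real number, smaller than all the finite entries and so small that the diagonal remains a fooling set. This raises the tropical rank by at most one. Indeed, the optimal permutation of a non-singular submatrix uses at most one of the new entries, since two of them could be exchanged without loss. Deleting the row and the column of that entry leaves a submatrix which was already non-singular.

So we may assume that $A$ is finite, with $\trrk(A)\le h$, where $h=r+1$. We shall reach a contradiction by finding a non-singular submatrix of size at least $h+1$. Write
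\[
[k,k';l,l']=A_{kl}+A_{k'l'}-A_{kl'}-A_{k'l}\:.
\]
Colour each set of indices $a<b<c<d$ by the signs (negative, zero or positive) of the four numbers
\[
[a,b;c,d],\qquad[c,d;a,b],\qquad[a,c;b,d],\qquad[b,d;a,c]\:.
\]
Restrict $A$ to a monochromatic set of size $2h+4$, relabelled $0,1,\dots,m+1$ with $m=2h+2$.

\medskip

\emph{Step 1.} Suppose that the first sign is not zero. Consider the submatrix with rows $1,\dots,h+1$ and columns $h+2,\dots,m$. If the sign is positive, removing an inversion from a permutation strictly increases its weight. If it is negative, creating an inversion does. In both cases the submatrix is non-singular. So the first sign is zero, and by symmetry so is the second.

For $1\le k,l\le m$, define
\[
U_{kl}=A_{k,m+1}+A_{0l}-A_{0,m+1},\qquad L_{kl}=A_{k0}+A_{m+1,l}-A_{m+1,0}\:.
\]
Each of $U$ and $L$ is the sum of a function of $k$ and a function of $l$. We have
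\[
U_{kl}-A_{kl}=[0,k;l,m+1],\qquad L_{kl}-A_{kl}=[k,m+1;0,l]\:.
\]
On the indices $1,\dots,m$, it follows that $A=U$ above the diagonal and $A=L$ below it. It also follows that $U-A$ has constant sign below the diagonal, and that $L-A$ has constant sign above it.

\medskip

\emph{Step 2.} Suppose that $A<U$ below the diagonal. The submatrix of $A-U$ with rows $1,3,\dots,m-1$ and columns $2,4,\dots,m$ is zero on and above its own diagonal, and negative below. So it is non-singular, and so is the corresponding submatrix of $A$. Therefore $A\ge U$ at all off-diagonal positions. By symmetry, $A\ge L$ at these positions.

\medskip

\emph{Step 3.} At most one index satisfies $A_{kk}\le U_{kk}$. Indeed, two such indices would give
\[
A_{kl}+A_{lk}\ge U_{kl}+U_{lk}=U_{kk}+U_{ll}\ge A_{kk}+A_{ll}\:,
\]
although the diagonal is a fooling set. The same holds for $L$. Discard these indices, so that at least $2h\ge h+1$ remain, and subtract $U$.

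The resulting matrix is $0$ above the diagonal and has entries of the form $p_k+q_l$ below it. Its diagonal entries $d_k$ satisfy
\[
d_k>\max(0,p_k+q_k),\qquad d_k+d_l>p_k+q_l\quad\text{for }k>l\:.
\]
Consider a simple circuit of length at least $2$. Removing its increasing arcs, which have weight $0$, splits it into decreasing paths $k_1>\dots>k_c$. If $c=1$, the path has weight $0<d_{k_1}$. If $c\ge2$, its weight is
\[
(p_{k_1}+q_{k_c})+\sum_{1<i<c}(p_{k_i}+q_{k_i})\ <\ \sum_{1\le i\le c}d_{k_i}\:.
\]
So every such circuit is strictly lighter than the loops at its nodes. The identity is thus the unique optimal permutation, which is the required contradiction. \qed

\subsection{Proof of Theorem \ref{th:two}}

Let $S$ be a bottleneck of $AB$ which is minimal for inclusion. For each $k\in S$, there is a finite entry $(i_k,j_k)$ of $AB$ which is attained at $k$ and at no other index of $S$. For distinct $k,l\in S$, we thus have
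\[
A_{i_kl}+B_{lj_k}<A_{i_kk}+B_{kj_k},\qquad A_{i_lk}+B_{kj_l}<A_{i_ll}+B_{lj_l}\:.
\]
Adding these inequalities shows that the positions $(i_k,k)$ and $(i_l,l)$ are not linked in $A$, or that the positions $(k,j_k)$ and $(l,j_l)$ are not linked in $B$. Colour the pair $\{k,l\}$ accordingly. A monochromatic subset of $S$ gives a fooling set of $A$ or of $B$. The Erd\H{o}s-Szekeres bound on Ramsey numbers then yields
\[
|S|<\binom{\fool(A)+\fool(B)}{\fool(A)}\:,
\]
and Proposition~\ref{pr:ramsey} completes the proof. \qed

\section{{\bf The stable rank of a sequence of matrices}}

\subsection{Statements}

The next three theorems are consequences of \S\ref{se:long}. They are proved in \S\ref{sse:seq}.

\begin{theorem}\label{th:seq}
Let $(A_s)_{s\ge1}$ be any sequence in $\T^{n\times n}$. There is an integer $\rho$, which we call the \emph{stable rank} of the sequence, such that for all large enough $s$, and then for all large enough $t$,
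\[
\rk_\star(A_s\cdots A_t)=\rho\qquad\text{for every intermediate rank }\rk_\star\:.
\]
\end{theorem}

The first terms have to be discarded, as one sees by taking for $A_1$ the matrix $E$ of Example~\ref{ex:linear}, followed by identity matrices. The row and column ranks of \cite{GIMM} cannot be included. In \cite[Example 5.1]{GIMM}, all the powers of a matrix have tropical rank $3$ and column rank $4$.

Once the rank is constant, a product is governed by non-singular matrices.

\begin{theorem}\label{th:csr}
Let $r\ge1$, $m\ge2$ and $t=m\Lambda(r)$. Assume that $A_1,\dots,A_t$ and $P=A_1\cdots A_t$ all have tropical rank $r$. Then there are times $\tau_1,\dots,\tau_m$, with $(j-1)\Lambda(r)<\tau_j<j\Lambda(r)$, and sets $S_j\subset V_{\tau_j}$ of size $r$, such that
\[
P=C\,N_1\cdots N_{m-1}\,R\:,
\]
where
\begin{gather*}
N_j=(A_{\tau_j+1}\cdots A_{\tau_{j+1}})[S_j,S_{j+1}]\:,\\
C=(A_1\cdots A_{\tau_1})[V_0,S_1],\qquad R=(A_{\tau_m+1}\cdots A_t)[S_m,V_t]\:.
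\end{gather*}
The matrices $N_j$ and their product are non-singular, and
\[
\per(N_1\cdots N_{m-1})=\per(N_1)+\dots+\per(N_{m-1})\:.
\]
\end{theorem}

This may be compared with the CSR expansions of matrix powers \cite{SS}. Kennedy-Cochran-Patrick and Sergeev \cite{KS} extended these to certain inhomogeneous products, and showed by counterexamples that their form of the decomposition fails in general. Theorem~\ref{th:csr} is less explicit, but it needs no hypothesis on critical graphs.

We now turn to random sequences. The \emph{distance} between two matrices is the largest difference between corresponding finite entries. It is $+\infty$ if their finite entries are not at the same positions.

\begin{theorem}\label{th:random}
Let $(A_s)_{s\ge1}$ be a stationary ergodic sequence of random matrices in $\T^{n\times n}$, and set $P_t=A_1\cdots A_t$.
\begin{enumerate}
\item Let $\rho$ be the least integer such that, for some $b$, we have $\trrk(P_b)\le\rho$ with positive probability. Almost surely, for all large enough $t$, every intermediate rank of $P_t$ equals $\rho$.
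\item Let $\bar\rho$ be the least integer such that, for every $\eps>0$, there is some $b$ with $\erk(P_b)\le\bar\rho$ with positive probability. Almost surely, the distance from $P_t$ to the matrices of Schein/Barvinok rank at most $\bar\rho$ tends to $0$, while its distance to the matrices of tropical rank less than $\bar\rho$ is bounded away from $0$.
\end{enumerate}
\end{theorem}

The case $\rho=1$ is the memory loss property, and the case $\bar\rho=1$ is its asymptotic version, see \cite{Mai}. Suppose that the $A_s$ are independent and take finitely many values, all with finite entries. The semigroup generated by these values is then projectively bounded. By compactness, $\bar\rho$ is the least tropical rank in its projective closure, which is its ultimate rank in the sense of \cite{GIMM}.

\subsection{Proofs}\label{sse:seq}

A product with a factor of rank $0$ has no finite entry. The statements are clear in that case, so we may assume that the ranks involved are positive.

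\begin{proof}[Proof of Theorem \ref{th:seq}]
By \eqref{eq:mono}, the sequence $t\mapsto\trrk(A_s\cdots A_t)$ is nonincreasing, and its limit $\rho_s$ is nondecreasing in $s$. Since $\rho_s\le n$, we have $\rho_s=\rho$ for all $s$ larger than some $s_0$.

For such an $s$, the sequence $A_s,A_{s+1},\dots$ can be cut into infinitely many consecutive blocks whose products have tropical rank $\rho$. Once $t$ is beyond the first $\Lambda(\rho)$ blocks, Theorem~\ref{th:main} gives
\[
\rho\le\trrk(A_s\cdots A_t)\le\shrk(A_s\cdots A_t)\le\rho\:.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:csr}]
Apply Theorem~\ref{th:main} to each of the $m$ consecutive groups of $\Lambda(r)$ factors. This gives bottlenecks $S_j$ with $|S_j|\le r$, and multiplying the $m$ factorizations yields the formula for $P$. Since $\trrk(P)=r$, inequality \eqref{eq:mono} shows that $|S_j|=r$, and that the matrices $N_j$ and their product have tropical rank $r$. They are therefore non-singular. Finally, $\per(XY)=\per(X)+\per(Y)$ whenever $X,Y$ are square and $XY$ is non-singular \cite[Proposition 3.4]{Mer}.
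\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
(1). By the ergodic theorem, almost surely there are infinitely many disjoint blocks of $b$ consecutive matrices whose products have tropical rank at most $\rho$. Regard each of these blocks as one factor. Theorem~\ref{th:main} gives $\shrk(P_t)\le\rho$ for all large $t$. By the minimality of $\rho$, almost surely $\trrk(P_t)\ge\rho$ for all $t$.

(2). Fix $\eps>0$. The same argument, with Theorem~\ref{th:robust}, shows that almost surely $P_t$ is eventually within distance $60\,\bar\rho^{\,6}\eps$ of a matrix of Schein/Barvinok rank at most $\bar\rho$. Letting $\eps$ tend to $0$ along a sequence proves the first assertion.

By the minimality of $\bar\rho$, there is an $\eps>0$ such that almost surely $\erk(P_t)\ge\bar\rho$ for all $t$. A submatrix witnessing this inequality remains non-singular when its entries move by at most $\eps/(2n)$. This proves the second assertion.
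\end{proof}

\section{{\bf Summary and open issues}}

The table below collects what is known about a product of matrices of tropical rank at most $r$, uniformly in their sizes and entries. The fourth line follows from Proposition~\ref{pr:fool} and Lemma~\ref{le:hubs}.

\medskip

\begin{center}
\begin{tabular}{l|l|l}
Number of factors & Schein/Barvinok rank of the product & Reference\\[1mm] \hline &&\\[-2mm]
$1$ & unbounded for $r\ge2$ & \cite{DSS}\\[1mm]
$2$ & at most $f(r)$ & Theorem~\ref{th:two}\\[1mm]
$(r+1)/3$ & may exceed $r$ & Example~\ref{ex:linear}\\[1mm]
$10\,r^7$ & at most $(2r-1)^2$ & \S\ref{sse:circuits}, \S\ref{sse:proof}\\[1mm]
$640\,r^{14}$ & at most $r$ & Theorem~\ref{th:main}
\end{tabular}
\end{center}

\medskip

The value $r$ in the last line cannot be lowered, as products of identity matrices show. On the other hand, we have not tried to optimize the exponent $14$, and our only lower bound is linear.

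\begin{problem}
What is the order of growth of the least number of factors for which Theorem~\ref{th:main} holds?
\end{problem}

For two factors the gap is wider. Our function $f$ comes from Ramsey's theorem, and the exponential lower bound concerns bottlenecks only, not arbitrary factorizations.

\begin{problem}
Is $\shrk(AB)$ bounded by a polynomial in $\trrk(A)$ and $\trrk(B)$?
\end{problem}

\end{document}
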